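# Strictly positive definite kernels on compact Gelfand pairs of Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guella and Menegatto characterized the strictly positive definite isotropic kernels on $S^m\times S^M$ for $m,M\ge2$. We solve the same problem on every space $G/H$ where $G$ is a compact Lie group, connected or not, and $(G,H)$ is a Gelfand pair. This covers all finite products of spheres and circles, all compact symmetric spaces, and the non-symmetric compact commutative spaces. We also give an exact criterion for Hermite interpolation on a large class of these spaces, and we correct and extend the Guella–Menegatto criterion for points with distinct components.

## 1. Introduction

Let $G$ be a compact Lie group, $H$ a closed subgroup and $X=G/H$. We assume that $(G,H)$ is a *Gelfand pair*: $\dim V^H\le1$ for every irreducible unitary representation $V$ of $G$. Let $(\pi_\lambda,V_\lambda)$, $\lambda\in\Lambda$, be those with $V_\lambda^H\neq0$. Choose unit vectors $v_\lambda\in V_\lambda^H$ and put $\varphi_\lambda(g)=\langle\pi_\lambda(g)v_\lambda,v_\lambda\rangle$.

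By the Bochner–Godement theorem, the continuous $G$-invariant positive definite kernels on $X$ are
$$K(gH,g'H)=\sum_{\lambda\in\Lambda}a_\lambda\varphi_\lambda(g'^{-1}g),\qquad a_\lambda\ge0,\quad\sum a_\lambda<\infty .$$
Put $J=\{\lambda:a_\lambda>0\}$. The kernel is *strictly positive definite* (SPD) if its matrix at every finite set of distinct points is nonsingular. The problem is to decide this from $J$.

### Previous results

Guella and Menegatto [1, Theorem 1.2] proved that a kernel on $S^m\times S^M$, $m,M\ge2$, is SPD if and only if $\min(k,l)$ is unbounded on each of the four parity classes of $J\subset\mathbb Z_+^2$. The other complete characterizations that I know of concern:

- spheres [2] and compact two-point homogeneous spaces [3];
- products of two such spaces, including circles [4, 5, 6];
- compact abelian Lie groups [7], and isotropic kernels on tori [8];
- complex spheres and their products [9, 10].

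There are partial results for general compact groups and manifolds [11, 12]. Recently, Said, Da Costa, Steinert and Mostajeran [13] characterized the stronger property of universality on compact homogeneous spaces. For Gelfand pairs it amounts to $J=\Lambda$. I know of no earlier characterization of SPD kernels on general symmetric spaces or Gelfand pairs.

### The main theorem

We need substitutes for the parity classes and for $\min(k,l)$.

A **congruence class** is a set
$$C(L,\lambda_0)=\{\lambda\in\Lambda:\ \varphi_\lambda|_L=\varphi_{\lambda_0}|_L\},$$
where $\lambda_0\in\Lambda$ and $L\subset G$ is a subgroup containing $H$ with finite index.

Let $\mathfrak g,\mathfrak h$ be the Lie algebras of $G,H$, and fix an $\operatorname{Ad}(G)$-invariant inner product on $\mathfrak g$. Call a subalgebra $\mathfrak m\supset\mathfrak h$ *curved* if $[\mathfrak m,\mathfrak m]\not\subset\mathfrak h$. Let $\mathcal E$ be the set of minimal curved subalgebras. It is finite, by Lemma 1.

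For a subalgebra $\mathfrak m$ with orthonormal basis $(\xi_a)$, let $\Omega_{\mathfrak m}=-\sum\xi_a^2$ be its Casimir operator. Let $c_{\mathfrak m}(\lambda)$ be the least eigenvalue of $\Omega_{\mathfrak m}$ on $V_\lambda$ whose eigenspace is not orthogonal to $v_\lambda$. The **depth** of $\lambda$ is
$$\rho(\lambda)=\min_{\mathfrak m\in\mathcal E}c_{\mathfrak m}(\lambda),$$
with $\rho\equiv+\infty$ if $\mathcal E=\emptyset$.

**Theorem A.** *$K$ is SPD if and only if, for every congruence class $C$ and every $R>0$, some $\lambda\in J\cap C$ has $\rho(\lambda)>R$.*

If $G$ is connected, the criterion is more explicit. Then $c_{\mathfrak m}(\lambda)=(\Omega_{\mathfrak m}\varphi_\lambda)(e)$ for $\mathfrak m\supset\mathfrak h$. The group $A=N_G(H)/H$ is abelian and acts on $v_\lambda$ by a character $\chi_\lambda\in\widehat A$.

**Corollary 1.** *For connected $G$, it suffices in Theorem A to use the classes*
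$$\{\lambda:\chi_\lambda\in\chi\,\widehat A^{\,q}\},\qquad\chi\in\widehat A,\quad q\ge1,$$
*where $\widehat A^{\,q}$ is the group of $q$-th powers.*

*If $X$ is a compact connected Riemannian symmetric space and $G$ is its connected isometry group, one may take $\rho(\lambda)$ to be the smallest of the eigenvalues of $\varphi_\lambda$ for the nonnegative Laplacians along the non-flat de Rham factors.*

Let $P_k^m$ be the Gegenbauer polynomial of $S^m$, normalized by $P_k^m(1)=1$, and let $P_k^\infty(t)=t^k$.

**Corollary 2.** *On $(S^1)^r\times S^{m_1}\times\dots\times S^{m_d}$, with $2\le m_i\le\infty$, let*
$$K=\sum_{n\in\mathbb Z^r,\ k\in\mathbb Z_+^d}a_{n,k}\,e^{\mathrm i n\cdot(\theta-\theta')}\prod_{i=1}^dP_{k_i}^{m_i}(x_i\cdot x_i')\tag{1}$$
*have nonnegative summable coefficients. Then $K$ is SPD if and only if, for all $q\ge1$, $n_0\in\mathbb Z^r$, $\epsilon\in\{0,1\}^d$ and $R>0$, there is $(n,k)\in J$ with*
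$$n\equiv n_0\pmod q,\qquad k\equiv\epsilon\pmod 2,\qquad k_i>R\ \text{ for all }i.$$

The case $r=0$, $d=2$ is [1, Theorem 1.2]. Section 6 gives further examples.

### Two further results

Call a $C^\infty$ kernel *Hermite-SPD* if $(\mu\otimes\bar\mu)(K)>0$ for every nonzero finitely supported distribution $\mu$. This means that all kernel interpolation problems with values and derivatives are uniquely solvable. The condition $J=\Lambda$ is known to be sufficient [14].

**Theorem B.** *Let $G$ be connected, $A$ finite and $K$ smooth. Then $K$ is Hermite-SPD if and only if, for each $\chi\in\widehat A$, no nonzero $G$-invariant differential operator on $X$ annihilates all $\varphi_\lambda$ with $\lambda\in J$ and $\chi_\lambda=\chi$.*

*On $S^{m_1}\times\dots\times S^{m_d}$, $2\le m_i<\infty$, this says that no nonzero polynomial vanishes on any one of the $2^d$ parity classes of $J$.*

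Following [1], call a kernel on a product *DC-SPD* if its matrices are nonsingular at all finite sets in which any two points differ in every coordinate. Write $|k|=\sum k_i$.

**Theorem C.** *A kernel (1) with $r=0$ and $d\ge1$ is DC-SPD if and only if there is an index $i$ such that $\{|k|:k\in J,\ k_i>0\}$ contains infinitely many even and infinitely many odd integers.*

Theorem 1.1 in the arXiv version of [1], also quoted in [6], states this for $d=2$ without the restriction $k_i>0$. That statement is false; Section 8 gives a four-point counterexample. We do not treat DC-SPD with circle factors.

### Sources of the methods

The use of decay of spherical functions follows [1]. Lemma 3 adapts Ragozin's argument on absolute continuity of convolutions [15]. Lemma 4 uses the Borel–Serre argument on finite subgroups, and reduction to a finite field as in Mal'cev's proof of residual finiteness. Lemma 5 uses the link between commutativity and coisotropy (Guillemin–Sternberg, Mykytyuk; see [16]) and a rank argument of Duflo and Vergne. Parts (a) and (b) of Lemma 1 are known structure theory, proved here for completeness.

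## 2. Preliminaries

Identity components are written $G^0$, $H^0$, and so on. For a set $Y$, $\mathbb C[Y]$ is the space of finitely supported measures on $Y$. Spectral subspaces are written as in $V[\Omega_{\mathfrak m}\le R]$.

Put $e_\lambda(gH)=\pi_\lambda(g)v_\lambda$. For $\mu=\sum c_x\delta_x\in\mathbb C[X]$ put $\hat\mu(\lambda)=\sum c_xe_\lambda(x)$. Then
$$\sum_{x,y}c_x\bar c_yK(x,y)=\sum_\lambda a_\lambda\|\hat\mu(\lambda)\|^2.\tag{2}$$
So $K$ is SPD exactly when no nonzero $\mu\in\mathbb C[X]$ has $\hat\mu=0$ on $J$. By the Peter–Weyl theorem, $\hat\mu=0$ on all of $\Lambda$ forces $\mu=0$.

We use four elementary facts.

**(F1)** If $L\supset H$ is a closed subgroup, the span of $\pi_\lambda(L)v_\lambda$ is an irreducible $L$-module. Indeed, in a decomposition of $V_\lambda$ into irreducible $L$-modules all components of $v_\lambda$ are $H$-fixed, so only one is nonzero.

**(F2)** Let $M\subset G$ be a compact connected subgroup with Lie algebra $\mathfrak m$, and let $t\in M$ and $R>0$. There is a nonzero polynomial $p$ such that $p(t)$ annihilates $V_\lambda[\Omega_{\mathfrak m}\le R]$ for all $\lambda$. Indeed, only finitely many irreducible representations of $M$ have Casimir eigenvalue at most $R$. Multiply the characteristic polynomials of $t$ in these.

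**(F3)** If a permutation $t$ of $Y$ has no finite orbit and $p\ne0$ is a polynomial, then $p(t)$ is injective on $\mathbb C[Y]$. Indeed, each orbit spans a copy of the integral domain $\mathbb C[t,t^{-1}]$.

**(F4)** Suppose that a subalgebra satisfies $\mathfrak m=[\mathfrak m,\mathfrak m]+\mathfrak h_1+\mathfrak h_2$, where $\mathfrak h_i$ is the Lie algebra of a compact connected subgroup $H_i$. Then the connected subgroup $M$ with Lie algebra $\mathfrak m$ is compact. Indeed, $[\mathfrak m,\mathfrak m]$ is compact semisimple, so its connected subgroup $M'$ is compact by Weyl's theorem. Both $M'$ and $M'H_1$ are normal in $M$, so $M=M'H_1H_2$.

Put
$$N=N_G(H^0),\qquad B=N/H^0,\qquad T=B^0,\qquad\Gamma=H/H^0,\qquad W_\lambda=\operatorname{span}\pi_\lambda(N)v_\lambda .$$
Then $W_\lambda\subset V_\lambda^{H^0}$, and $W_\lambda$ is an irreducible $B$-module by (F1).

**Lemma 1.**

(a) *$(G^0,H^0)$ is a Gelfand pair.*

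(b) *$(N\cap G^0)/H^0$ is abelian. In particular, $T$ is a torus.*

(c) *$\mathcal E$ is finite, and each of its members is the Lie algebra of a compact connected subgroup.*

*Proof.* (a) Put $H'=H\cap G^0$, and let $\sigma$ be an irreducible representation of $G^0$. The induced representation of $G$ has at most $[G:G^0]$ irreducible constituents, and its $H$-fixed space contains a copy of $\sigma^{H'}$. Hence $\dim\sigma^{H'}\le[G:G^0]$, and the multiplicities in $L^2(G^0/H')$ are bounded.

Suppose (a) fails. Then there are linearly independent highest weight functions $f_1,f_2$ on $G^0/H^0$ with the same weight. The functions
$$F_s(y)=\prod_{\gamma\in H'/H^0}(f_1-sf_2)(y\gamma),\qquad s\in\mathbb C,$$
are highest weight functions on $G^0/H'$ with a common weight. They are nonzero, since analytic functions on a connected manifold form an integral domain.

Choose $y$ with $F_0(y)f_2(y)\ne0$ and put $s=f_1(y)/f_2(y)$. Then $F_s(y)=0$, so $F_0$ and $F_s$ are linearly independent. Since binary forms factor into linear forms, the functions $F_0^jF_s^{n-j}$, $0\le j\le n$, are linearly independent for every $n$. This contradicts the bound on multiplicities.

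(b) By Peter–Weyl, a closed subgroup of $G^0$ is the common stabilizer of the vectors that it fixes in irreducible representations. By (a), $N\cap G^0$ acts by scalars on the $H^0$-fixed vectors of each irreducible representation of $G^0$. So its commutators lie in $H^0$.

(c) Let $\mathcal S$ be the set of subalgebras with $\mathfrak m=\mathfrak h+[\mathfrak m,\mathfrak m]$. If $\mathfrak m$ is curved, so is its subalgebra $\mathfrak h+[\mathfrak m,\mathfrak m]$, because $[\mathfrak m,\mathfrak m]$ is semisimple. Thus $\mathcal E\subset\mathcal S$.

By (F4), each $\mathfrak m\in\mathcal S$ belongs to a compact connected group $M\supset H^0$. By (a), the irreducible representations of $G^0$ contain, up to scalars, only countably many $H^0$-fixed vectors. The group $M$ is the common stabilizer of some of them. Finitely many suffice, by the descending chain condition for closed subgroups. So $\mathcal S$ is countable. It is also a semialgebraic subset of a finite union of Grassmannians, and is therefore finite. ∎

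**Lemma 2.** *Suppose $\mathcal E\ne\emptyset$. Then*
$$W_\lambda\subset\sum_{\mathfrak m\in\mathcal E}V_\lambda[\Omega_{\mathfrak m}=\rho(\lambda)],$$
*and $W_\lambda\subset V_\lambda[\Omega_{\mathfrak m}\ge\rho(\lambda)]$ for every curved $\mathfrak m$.*

*Proof.* For $\mathfrak m\supset\mathfrak h$, the operator $\Omega_{\mathfrak m}$ commutes with $H^0$ and preserves every $G^0$-submodule of $V_\lambda$. By Lemma 1(a), $V_\lambda^{H^0}$ therefore has an orthonormal basis of joint eigenvectors of all these operators.

On $V_\lambda^{H^0}$ define $\Theta=\min_{\mathfrak m\in\mathcal E}\Omega_{\mathfrak m}$ by joint functional calculus. The group $N$ permutes $\mathcal E$, so it commutes with $\Theta$. Thus $\Theta v_\lambda$ is $H$-fixed, say $\Theta v_\lambda=\theta v_\lambda$, and then $\Theta=\theta$ on $W_\lambda$.

Hence $W_\lambda$ lies in the span of those basis vectors whose smallest eigenvalue over $\mathcal E$ is $\theta$. Applying this to $v_\lambda$ gives $\theta=\rho(\lambda)$, and the first assertion follows. For the second, a curved $\mathfrak m$ contains some $\mathfrak m'\in\mathcal E$, and $\Omega_{\mathfrak m}\ge\Omega_{\mathfrak m'}$. So each of those basis vectors has $\Omega_{\mathfrak m}$-eigenvalue at least $\theta$. ∎

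## 3. Two lemmas for sufficiency

The first lemma separates the cosets of $N$. Let $U_\ell$ be the space of elements of order at most $\ell$ in the complex enveloping algebra $U(\mathfrak g)$. Theorem A needs only $U_0=\mathbb C$.

**Lemma 3.** *Let $g_1N,\dots,g_sN$ be distinct cosets and let $\ell\ge0$. There are $R>0$ and a finite set $\mathcal F$ of Lie algebras $\mathfrak m\supsetneq\mathfrak h$ of compact connected subgroups with the following property. If*
$$W_\lambda\subset V_\lambda[\Omega_{\mathfrak m}>R]\qquad\text{for all }\mathfrak m\in\mathcal F,\tag{3}$$
*then the sum of the subspaces $\pi_\lambda(g_j)U_\ell W_\lambda$, $1\le j\le s$, is direct.*

*Proof.* Fix $g\notin N$ and $\varepsilon>0$. Put $H_1=H^0$ and $H_2=gH^0g^{-1}$. Let $\mathfrak m$ be generated by their Lie algebras $\mathfrak h_1,\mathfrak h_2$. Then $\mathfrak m\supsetneq\mathfrak h$, and the corresponding connected group $M$ is compact by (F4).

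We claim that if $R$ is large enough and $W_\lambda\subset V_\lambda[\Omega_{\mathfrak m}>R]$, then
$$|\langle\pi_\lambda(g)y',y\rangle|\le\varepsilon\|y'\|\,\|y\|\qquad(y,y'\in U_\ell W_\lambda).\tag{4}$$

*Step 1: a submersion.* Consider the span of the spaces $\operatorname{Ad}(x)(\mathfrak h_1+\mathfrak h_2)$, with $x$ in the group generated by $H_1$ and $H_2$. It lies in $\mathfrak m$, contains $\mathfrak h_1$ and $\mathfrak h_2$, and is stable under brackets with them. So it equals $\mathfrak m$, and finitely many elements $x_1,\dots,x_k$ suffice to span it.

Write $x_1,\ x_1^{-1}x_2,\ \dots,\ x_{k-1}^{-1}x_k$ as words in pairs from $H_1\times H_2$. Concatenate these words, inserting the pair $(e,e)$ after each. This gives a point of $(H_1\times H_2)^n$ for some $n$. The product map $\Phi:(H_1\times H_2)^n\to M$ is a submersion at this point, because varying the $j$-th inserted pair gives the right-translated tangent vectors $\operatorname{Ad}(x_j)(\mathfrak h_1+\mathfrak h_2)$.

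Since $\Phi$ is analytic and its domain is connected, it is a submersion almost everywhere. It therefore sends absolutely continuous measures to absolutely continuous measures.

*Step 2: decay.* Let $\Pi_1$ be the orthogonal projection of $V_\lambda$ onto the sum of the $H_1$-isotypic components whose types occur in the adjoint representation on $U_\ell$. Put $\Pi_2=\pi_\lambda(g)\Pi_1\pi_\lambda(g)^{-1}$. Each $\Pi_i$ is the integral of $\pi_\lambda$ over $H_i$ against a continuous function independent of $\lambda$. By Step 1,
$$(\Pi_1\Pi_2)^n=\int_Mf(x)\pi_\lambda(x)\,dx$$
for some $f\in L^1(M)$ independent of $\lambda$. By the Riemann–Lebesgue lemma, there is a finite set $\Sigma\subset\widehat M$ such that $\|\sigma(f)\|\le\varepsilon^{2n}$ for $\sigma\notin\Sigma$.

Choose $R$ larger than all Casimir eigenvalues on the $M$-modules $U_\ell^*\otimes\sigma$, $\sigma\in\Sigma$. If $\tau\in\widehat M$ has Casimir eigenvalue above $R$, then
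$$\operatorname{Hom}_M(U_\ell\otimes\tau,\sigma)=\operatorname{Hom}_M(\tau,U_\ell^*\otimes\sigma)=0\qquad(\sigma\in\Sigma).$$
The action map $U_\ell\otimes V_\lambda\to V_\lambda$ is equivariant. So if $W_\lambda\subset V_\lambda[\Omega_{\mathfrak m}>R]$, no vector of $U_\ell W_\lambda$ has a component of type $\sigma\in\Sigma$. Also $\Pi_1$ is the identity on $U_\ell W_\lambda$, since $H_1$ acts trivially on $W_\lambda$.

For a unit vector $y\in U_\ell W_\lambda$, Jensen's inequality for the nonnegative operator $\Pi_1\Pi_2\Pi_1$ gives
$$\|\Pi_2y\|^{2n}=\langle\Pi_1\Pi_2\Pi_1y,y\rangle^n\le\langle(\Pi_1\Pi_2\Pi_1)^ny,y\rangle=\langle(\Pi_1\Pi_2)^ny,y\rangle\le\varepsilon^{2n}.$$
Since $\Pi_2$ fixes $\pi_\lambda(g)y'$, this proves (4).

*Step 3: directness.* Apply the claim with $\varepsilon=1/s$ to each $g=g_i^{-1}g_j$, $i\ne j$. Let $\mathcal F$ consist of the resulting subalgebras, and take $R$ large enough for all of them. Suppose that (3) holds and $\sum\pi_\lambda(g_j)y_j=0$ with $y_j\in U_\ell W_\lambda$. If $y_i$ has the largest norm, pairing with $\pi_\lambda(g_i)y_i$ gives $\|y_i\|^2\le\frac{s-1}{s}\|y_i\|^2$. So all $y_j$ vanish. ∎

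The second lemma handles a single coset.

**Lemma 4.** *If $0\ne\nu\in\mathbb C[N/H]$, then $\hat\nu$ is nowhere zero on some congruence class.*

*Proof.* We first find a finite subgroup $F\supset\Gamma$ of $B$ with $B=TF$. Let $T_{\rm tor}$ be the torsion subgroup of $T$. Since $T/T_{\rm tor}$ is a $\mathbb Q$-vector space, the first and second cohomology of a finite group with coefficients in it vanish. Hence $T/T_{\rm tor}$ has a complement in $B/T_{\rm tor}$, and a conjugate of this complement contains the image of $\Gamma$. The preimage of that conjugate in $B$ contains the abelian torsion group $T_{\rm tor}$ with finite index, so it is locally finite. Inside it, let $F$ be generated by $\Gamma$ and representatives of $B/T$.

For $\chi\in\widehat T$, let $\Pi_\chi$ be the projection of $W_\lambda$ onto its $\chi$-weight space. Averaging over $\Gamma$ projects $W_\lambda$ onto $\mathbb Cv_\lambda$. So for $t\in T$ and $f\in F$,
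$$\varphi_\lambda(tf)=\sum_{\chi\in\widehat T}\chi(t)\,b_\lambda(\chi,f),\qquad b_\lambda(\chi,f)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\operatorname{tr}_{W_\lambda}\bigl(\Pi_\chi\pi_\lambda(f\gamma)\bigr),\tag{5}$$
with only finitely many nonzero terms. The element $f\gamma\in F$ permutes the weight spaces, so each trace is zero or a sum of $|F|$-th roots of unity. Thus every $b_\lambda(\chi,f)$ lies in the ring $\mathcal R_0=\mathbb Z[1/|\Gamma|,e^{2\pi\mathrm i/|F|}]$, which does not depend on $\lambda$.

Expanding the squared norm gives a finite sum
$$\Psi(\lambda):=\|\hat\nu(\lambda)\|^2=\sum_j\beta_j\,\varphi_\lambda(t_jf_j),$$
where $\beta_j\in\mathbb C$, $t_j\in T$ and $f_j\in F$ do not depend on $\lambda$. Choose $\lambda_0$ with $\Psi(\lambda_0)\neq0$.

Let $\mathcal R\subset\mathbb C$ be the ring generated by $\mathcal R_0$, the $\beta_j$, all the numbers $\chi(t_j)$, and $1/\Psi(\lambda_0)$. It contains every $\Psi(\lambda)$. It is finitely generated over $\mathbb Z$, because $\widehat T$ is a finitely generated group. Let $\mathfrak P$ be a maximal ideal of $\mathcal R$. A field that is finitely generated as a ring is finite, so $|\mathcal R/\mathfrak P|=q+1$ for some $q\ge1$.

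Each $\chi(t_j)$ is a unit, so $\chi(t_j)^q\equiv1\pmod{\mathfrak P}$. Letting $\psi$ run over representatives of $\widehat T/\widehat T^{\,q}$, we obtain
$$\Psi(\lambda)\equiv\sum_j\sum_\psi\beta_j\,\psi(t_j)\sum_{\chi\in\psi\widehat T^{\,q}}b_\lambda(\chi,f_j)\pmod{\mathfrak P}.$$
Put $T_q=\{t\in T:t^q=1\}$. By (5) and orthogonality of characters of $T_q$, the innermost sum is the complex number
$$\frac1{|T_q|}\sum_{t\in T_q}\overline{\psi(t)}\,\varphi_\lambda(tf_j).$$
It depends only on the restriction of $\varphi_\lambda$ to the finite group $T_qF$.

Let $L$ be the preimage of $T_qF$ in $N$. It contains $H$ with finite index. For $\lambda\in C(L,\lambda_0)$ we get $\Psi(\lambda)\equiv\Psi(\lambda_0)\pmod{\mathfrak P}$. Since $\Psi(\lambda_0)$ is a unit of $\mathcal R$, it follows that $\Psi(\lambda)\ne0$. ∎

## 4. Sufficiency in Theorem A

Assume the condition on $J$, and let $0\neq\mu\in\mathbb C[X]$. Write $\mu=\sum_{j=1}^sg_j\nu_j$, where the cosets $g_jN$ are distinct, $\nu_j\in\mathbb C[N/H]$ and $\nu_1\ne0$. Then
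$$\hat\mu(\lambda)=\sum_j\pi_\lambda(g_j)\hat\nu_j(\lambda),\qquad\hat\nu_j(\lambda)\in W_\lambda .$$
Take $\mathcal F$ and $R$ from Lemma 3 with $\ell=0$. It suffices to find $\lambda\in J$ satisfying (3) and $\hat\nu_1(\lambda)\ne0$.

Let $\mathcal F_0$ consist of the members of $\mathcal F$ that are not curved. If $\mathfrak m\in\mathcal F_0$, then $\mathfrak h$ is an ideal of $\mathfrak m$. So the corresponding group $M$ lies in $N^0$, and $M/H^0$ is a nontrivial subtorus of $T$. Choose $t_{\mathfrak m}\in M$ whose image in $T$ has infinite order, and let $p_{\mathfrak m}$ be the polynomial from (F2). Regarding $t_{\mathfrak m}$ as an element of $T$, put
$$z=\prod_{\mathfrak m\in\mathcal F_0}\ \prod_{b\in B/T}p_{\mathfrak m}(b\,t_{\mathfrak m}b^{-1})\in\mathbb C[T].$$
This element is central in the group algebra of $B$. The group $B$ acts on $N/H=B/\Gamma$ with finite stabilizers, so $z\nu_1\neq0$ by (F3).

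By Lemma 4 and the hypothesis, there is $\lambda\in J$ with $\rho(\lambda)>R$ and
$$\pi_\lambda(z)\hat\nu_1(\lambda)=\widehat{z\nu_1}(\lambda)\ne0.$$
In particular $\hat\nu_1(\lambda)\neq0$. By Schur's lemma, $z$ acts on $W_\lambda$ as a nonzero scalar. Hence each $p_{\mathfrak m}(t_{\mathfrak m})$ is invertible on $W_\lambda$. Since $W_\lambda$ is $M$-invariant, (F2) gives (3) for $\mathfrak m\in\mathcal F_0$. For the curved members of $\mathcal F$, (3) follows from Lemma 2.

Therefore $\hat\mu(\lambda)\ne0$, and $K$ is SPD. ∎

## 5. Necessity in Theorem A

On a product, one can multiply annihilating measures from the different factors. The following lemma replaces the product structure.

**Lemma 5.** *There are pairwise commuting elements $\xi_{\mathfrak m}\in\mathfrak m\setminus\mathfrak h$, one for each $\mathfrak m\in\mathcal E$.*

*Proof.* Let $\mathfrak p=\mathfrak h^\perp$. For $\xi\in\mathfrak p$, define a skew form on $\mathfrak g$ by $\omega_\xi(\eta,\eta')=\langle\xi,[\eta,\eta']\rangle$. Its kernel is the centralizer $\mathfrak g_\xi$ of $\xi$.

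For $H^0$-invariant polynomials $f,f'$ on $\mathfrak p$ we have
$$\omega_\xi(\nabla f(\xi),\nabla f'(\xi))=0\qquad(\xi\in\mathfrak p).\tag{6}$$
To see this, take $f,f'$ homogeneous and regard them as elements of the symmetric algebra $S(\mathfrak p)\subset S(\mathfrak g)$. Their symmetrizations lie in $U(\mathfrak g)^{H^0}$. By Lemma 1(a), these act by scalars on the $H^0$-fixed vectors of each irreducible representation of $G^0$. So their commutator induces the zero differential operator on $G^0/H^0$, and hence lies in $U(\mathfrak g)\mathfrak h$ [17, Ch. II, §4]. Its symbol in degree $\deg f+\deg f'-1$ therefore vanishes on $\mathfrak p$. That symbol is the Lie–Poisson bracket of $f$ and $f'$, which is the left side of (6).

By local $C^1$ approximation and averaging over $H^0$, (6) extends to smooth invariant functions.

Choose $\xi\in\mathfrak p$ such that:

- $\xi$ lies on a principal $H^0$-orbit;
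- $\omega=\omega_\xi$ has the largest rank among the forms $\omega_\zeta$, $\zeta\in\mathfrak p$;
- the orthogonal projection $\eta_{\mathfrak m}$ of $\xi$ onto $\mathfrak m$ is nonzero for every $\mathfrak m\in\mathcal E$.

Each condition defines a dense open set; for the last one we use that $\mathcal E$ is finite.

The $\omega$-orthogonal space of $\mathfrak h$ is $\mathfrak h^\omega=[\mathfrak h,\xi]^\perp=\mathfrak h\oplus\mathfrak v$, where $\mathfrak v$ is the normal space at $\xi$ to the orbit in $\mathfrak p$. The slice representation at a principal orbit is trivial, so every vector of $\mathfrak v$ is the gradient at $\xi$ of a smooth invariant function. By (6), $\omega$ vanishes on $\mathfrak v\times\mathfrak v$, and hence on $\mathfrak h^\omega\times\mathfrak h^\omega$. Therefore
$$\mathfrak h^\omega\subset(\mathfrak h^\omega)^\omega=\mathfrak h+\mathfrak g_\xi.\tag{7}$$

For $\zeta\in\mathfrak p$, write $\omega_{\xi+s\zeta}$ in block form for $\mathfrak g=\mathfrak g_\xi^\perp\oplus\mathfrak g_\xi$. For small $s$ the first diagonal block is invertible, and its Schur complement is $s\,\omega_\zeta|_{\mathfrak g_\xi}+O(s^2)$. By maximality of the rank, this complement is zero. So $\omega_\zeta|_{\mathfrak g_\xi}=0$ for all $\zeta\in\mathfrak p$, that is, $[\mathfrak g_\xi,\mathfrak g_\xi]\subset\mathfrak h$. Let $\mathfrak a$ be the centre of $\mathfrak g_\xi$. Since $\mathfrak g_\xi=\mathfrak a\oplus[\mathfrak g_\xi,\mathfrak g_\xi]$, (7) gives $\mathfrak h^\omega\subset\mathfrak h+\mathfrak a$.

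Finally, for $h\in\mathfrak h$ we have $[h,\eta_{\mathfrak m}]\in\mathfrak m$, so
$$\omega(h,\eta_{\mathfrak m})=\langle\eta_{\mathfrak m},[h,\eta_{\mathfrak m}]\rangle=0.$$
Thus $\eta_{\mathfrak m}\in\mathfrak h^\omega$, and $\eta_{\mathfrak m}\in\mathfrak h+\xi_{\mathfrak m}$ for some $\xi_{\mathfrak m}\in\mathfrak a$. As $0\ne\eta_{\mathfrak m}\in\mathfrak m\cap\mathfrak p$, we have $\xi_{\mathfrak m}\in\mathfrak m\setminus\mathfrak h$. ∎

Now suppose that $\rho\le R$ on $J\cap C$ for some $R>0$ and some class $C=C(L,\lambda_0)$. Since $L^0=H^0$, we have $L\subset N$. Put
$$\nu=\sum_{lH\in L/H}\overline{\varphi_{\lambda_0}(l)}\,\delta_{lH}\in\mathbb C[N/H].$$
This is nonzero, since the coefficient of $\delta_H$ is $1$.

If $\lambda\notin C$, the irreducible $L$-modules generated by $v_\lambda$ and $v_{\lambda_0}$ are inequivalent. Otherwise a unitary equivalence would match their $H$-fixed lines and give $\varphi_\lambda|_L=\varphi_{\lambda_0}|_L$. By Schur orthogonality, $\hat\nu(\lambda)=0$ for $\lambda\notin C$.

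If $\mathcal E=\emptyset$, then $J\cap C=\emptyset$, so $\hat\nu=0$ on $J$ and we are done.

Otherwise, take the elements $\xi_{\mathfrak m}$ from Lemma 5. The set $\{s:\exp(s\xi_{\mathfrak m})\in H^0\}$ is a proper closed subgroup of $\mathbb R$, so it is countable. We can therefore choose $t_{\mathfrak m}\in\exp(\mathbb R\xi_{\mathfrak m})$ with no positive power in $H^0$. These elements generate an abelian group $S$. With $p_{\mathfrak m}$ from (F2), put
$$\mu=\Bigl(\prod_{\mathfrak m\in\mathcal E}p_{\mathfrak m}(t_{\mathfrak m})\Bigr)\nu .$$

*The transform $\hat\mu$ vanishes on $J$.* Outside $C$ we already have $\hat\nu=0$. For $\lambda\in J\cap C$, Lemma 2 writes $\hat\nu(\lambda)\in W_\lambda$ as a sum of vectors from the spaces $V_\lambda[\Omega_{\mathfrak m}\le R]$, $\mathfrak m\in\mathcal E$. Each summand is annihilated by one of the commuting factors $p_{\mathfrak m}(t_{\mathfrak m})$.

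*The measure $\mu$ is nonzero.* Consider the $S$-invariant set $Y=S\cdot(N/H)\subset X$. Suppose that $t_{\mathfrak m}^k$, with $k\ge1$, fixes a point $unH$, where $u\in S$ and $n\in N$. Since $S$ is abelian, it also fixes $nH$, so it lies in $nHn^{-1}$. This compact group has identity component $H^0$. So a further positive power of $t_{\mathfrak m}$ lies in $H^0$, a contradiction. By (F3), each factor is injective on $\mathbb C[Y]$, and $\mu\ne0$.

By (2), $K$ is not SPD. This completes the proof of Theorem A. ∎

## 6. Corollaries and examples

*Proof of Corollary 1.* Let $G$ be connected. By Lemma 1(a), $V_\lambda^{H^0}=\mathbb Cv_\lambda$. So $v_\lambda$ is an eigenvector of $N$ and of each $\Omega_{\mathfrak m}$ with $\mathfrak m\supset\mathfrak h$. By Lemma 1(b), $N/H^0$ is abelian. Hence $N=N_G(H)$ and $A$ is abelian. Every character of $A$ is some $\chi_\lambda$, by Frobenius reciprocity.

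The groups $L$ correspond to the finite subgroups of $A$. Each of these lies in one of the finite groups $\{a:a^q=1\}$, whose annihilator is $\widehat A^{\,q}$. So the listed sets are congruence classes, and every congruence class contains one of them.

For a symmetric space we have $\mathfrak g=\mathfrak h\oplus\mathfrak p_0\oplus\mathfrak p_1\oplus\dots\oplus\mathfrak p_s$, and we choose the inner product so that this sum is orthogonal. Here $\mathfrak p_0$ is central. The $\mathfrak p_i$, $i\ge1$, are tangent to the non-flat de Rham factors and are pairwise inequivalent nontrivial irreducible $\mathfrak h$-modules.

So a subalgebra containing $\mathfrak h$ is the sum of $\mathfrak h$, a subspace of $\mathfrak p_0$, and some of the $\mathfrak p_i$. It is curved exactly when some $\mathfrak p_i$ with $i\ge1$ occurs. Thus $\mathcal E=\{\mathfrak h\oplus\mathfrak p_i:i\ge1\}$. The corresponding Casimir operators induce positive multiples of the partial Laplacians. ∎

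*Proof of Corollary 2.* For finite $m_i$, apply Corollary 1. Here $A=(S^1)^r\times\{\pm1\}^d$, the character $\chi_{n,k}$ is $(n,\ k\bmod2)$, and the Laplace eigenvalues are $k_i(k_i+m_i-1)$.

A finite subset of $S^\infty$ lies in a finite-dimensional subsphere. So $K$ is SPD exactly when it is SPD after every factor $S^\infty$ is replaced by $S^m$, for all $m\ge2$. The monomial $t^k$ is a combination of $P_k^m,P_{k-2}^m,\dots$ with positive coefficients. The replacement therefore enlarges $J$ by allowing the corresponding indices $k_i$ to be lowered by even amounts. This does not affect the stated condition. ∎

**Grassmannians.** Let $X$ be the space of $k$-planes in $\mathbb R^n$, $\mathbb C^n$ or $\mathbb H^n$, with $0<k<n$ and $n\ne2k$. This symmetric space is irreducible. The group $H$ fixes only one $k$-plane, so $A$ is trivial. Hence *$K$ is SPD if and only if $J$ is infinite*, whatever the rank of $X$.

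**Unitary groups.** Let $X=U(n)$, $n\ge2$, with bi-invariant kernels indexed by highest weights $\lambda_1\ge\dots\ge\lambda_n$. Here $A$ is the centre, and $\rho$ is a multiple of the Casimir eigenvalue of $SU(n)$. So $K$ is SPD if and only if $\lambda_1-\lambda_n$ is unbounded on $\{\lambda\in J:\sum\lambda_i\equiv a\pmod q\}$ for all $a\in\mathbb Z$ and $q\ge1$.

**A non-symmetric pair.** Let $G=SU(2)^3$ and let $H$ be the diagonal. Then $\Lambda$ consists of the triples $k\in\mathbb Z_+^3$ with even sum that satisfy the triangle inequalities. The set $\mathcal E$ consists of the three subalgebras in which two coordinates agree, and their Casimir eigenvalues are proportional to $k_i(k_i+2)$. Also $A=\{\pm1\}^3/\{\pm1\}$. So $K$ is SPD if and only if $\min(k_1,k_2,k_3)$ is unbounded on $J$ in each of the four possible parity classes.

## 7. Proof of Theorem B

For smooth $K$ the spherical series converges in $C^\infty$. So (2) holds for distributions $\mu$, with $\hat\mu(\lambda)=\mu(e_\lambda)$. Again $\hat\mu$ determines $\mu$.

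Let $\mathbb D$ be the algebra of invariant differential operators on $X$. It has no zero divisors, because principal symbols multiply. For $D\in\mathbb D$, the map $De_\lambda$ is equivariant, so $De_\lambda=D(\lambda)e_\lambda$ for a scalar $D(\lambda)$. This scalar is the eigenvalue of $D$ on $\varphi_\lambda$.

For $u\in U(\mathfrak g)$, the average of $u$ over $\operatorname{Ad}(H)$ defines an operator $D_u\in\mathbb D$ with
$$D_u(\lambda)=\langle\pi_\lambda(u)v_\lambda,v_\lambda\rangle .$$
For $\mathfrak m\in\mathcal E$, the operator $D_{\Omega_{\mathfrak m}}$ has order exactly two and has eigenvalues $c_{\mathfrak m}(\lambda)$.

*Necessity.* Suppose $D\ne0$ and $D(\lambda)=0$ for all $\lambda\in J$ with $\chi_\lambda=\chi$. Regard $A$ as a finite subset of $X$, and put
$$\mu(f)=\sum_{a\in A}\overline{\chi(a)}\,(Df)(a).$$
By invariance, $D$ is nonzero at every point, so $\mu\ne0$. But $\hat\mu(\lambda)=D(\lambda)\sum_a\overline{\chi(a)}\chi_\lambda(a)v_\lambda$ vanishes on $J$.

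*Sufficiency.* Let $\mu\ne0$ have finite support and order at most $\ell$. Choose $\lambda_0$ with $\hat\mu(\lambda_0)\ne0$, and put $\chi=\chi_{\lambda_0}$. Group the support according to distinct cosets $g_1N,\dots,g_sN$. Since $N$ acts on $v_\lambda$ through $\chi_\lambda$, there are $u_j\in U_\ell$ such that
$$\hat\mu(\lambda)=\sum_j\pi_\lambda(g_j)\pi_\lambda(u_j)v_\lambda\qquad\text{whenever }\chi_\lambda=\chi .$$
We may assume $\pi_{\lambda_0}(u_1)v_{\lambda_0}\ne0$. With $u_1^*$ the formal adjoint, the operator $D_{u_1^*u_1}$ has eigenvalues $\|\pi_\lambda(u_1)v_\lambda\|^2$, so it is nonzero.

Take $\mathcal F$ and $R$ from Lemma 3. Since $A$ is finite, $N$ has Lie algebra $\mathfrak h$, so every member of $\mathcal F$ is curved. Put
$$D=D_{u_1^*u_1}\prod_{\mathfrak m\in\mathcal E}\ \prod_c\,(D_{\Omega_{\mathfrak m}}-c)\ne0,$$
where $c$ runs over the finitely many values of $c_{\mathfrak m}$ that are at most $R$.

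By hypothesis, $D(\lambda)\ne0$ for some $\lambda\in J$ with $\chi_\lambda=\chi$. For this $\lambda$ we have $\rho(\lambda)>R$ and $\pi_\lambda(u_1)v_\lambda\ne0$. Lemmas 2 and 3 give $\hat\mu(\lambda)\ne0$.

*Products of spheres.* Here $\mathbb D$ is the polynomial algebra in the partial Laplacians, whose eigenvalues are $k_i(k_i+m_i-1)$. Every nonzero polynomial in $k$ divides a nonzero polynomial in these quantities, namely the product of its images under the group generated by the reflections $k_i\mapsto1-m_i-k_i$. This gives the last assertion. ∎

For example, a smooth kernel on $S^m\times S^M$ with $J=\{(k,l):|k-l|\le1\}$ is SPD but not Hermite-SPD.

## 8. Proof of Theorem C

On each sphere write $P_n^m(x\cdot y)=\langle e_n(x),e_n(y)\rangle$, with unit vectors satisfying $e_n(-x)=(-1)^ne_n(x)$. For $m=\infty$, take $e_n(x)=x^{\otimes n}$. Then (2) holds with $e_k(x)=\bigotimes_je_{k_j}(x_j)$.

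We use the classical facts that, for $m\ge2$ and $|t|<1$, we have $P_n^m(t)\to0$ as $n\to\infty$, and $|P_n^m(t)|<1$ for $n\ge1$.

*Sufficiency.* Let $i$ be as in the theorem. Suppose that $\mu=\sum c_y\delta_y\neq0$ has $\hat\mu=0$ on $J$, and that the points of its support differ in every coordinate. Fix $x$ in the support.

Take $k\in J$ with $k_i>0$ and $|k|$ large, and let $k_j$ be its largest entry. Choose one representative from each antipodal class among the $j$-th coordinates of the support. Their images under $e_{k_j}$ are linearly independent, since their Gram matrix is close to the identity. So the terms of $\hat\mu(k)$ with $y_j=\pm x_j$ sum to zero. There are at most two such terms, hence exactly two:
$$c_xe_k(x)+c_ye_k(y)=0\qquad\text{for some }y\ne x\text{ in the support}.$$

The corresponding tensor factors must be proportional. This forces $y_l=-x_l$ whenever $k_l>0$. In particular, $y$ is the unique support point with $y_i=-x_i$, so it does not depend on $k$. Moreover $c_x+(-1)^{|k|}c_y=0$. Both parities of $|k|$ are available, so $c_x=0$, a contradiction.

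*Necessity.* Suppose that no such index exists. Let $I_0$ be the set of $i$ for which only finitely many $k\in J$ have $k_i>0$ and $|k|$ odd. Let $I_1$ be its complement. For $i\in I_1$, only finitely many $k\in J$ have $k_i>0$ and $|k|$ even. So outside a finite set $J'$, each $k\in J$ is either supported in $I_0$ with $|k|$ even, or supported in $I_1$ with $|k|$ odd.

Write points as $(u,w)$ according to this partition, and put
$$\sigma=\delta_{(u,w)}-\delta_{(-u,w')}-\delta_{(u',-w')}+\delta_{(-u',-w)}.\tag{8}$$
In both cases the four terms of $\hat\sigma(k)$ cancel in pairs. So $\hat\sigma=0$ on $J\setminus J'$.

Inside a fixed product of two-dimensional subspheres, we can choose arbitrarily many measures (8) such that all the points involved differ in every coordinate. Their transforms on $J'$ lie in a fixed finite-dimensional space. So some nontrivial linear combination has zero transform on all of $J$, and $K$ is not DC-SPD. ∎

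**Counterexample to [1, Theorem 1.1].** The kernel $\cosh(x\cdot y)+\sinh(z\cdot w)$ on $S^m\times S^M$ has
$$J=\{(2a,0):a\ge0\}\cup\{(0,2b+1):b\ge0\}.$$
So $k+l$ takes infinitely many even and infinitely many odd values on $J$. Yet the quadratic form vanishes on (8), whose four points can be chosen with distinct components. The proof in [1] uses $|P_k^m(t)|<1$ for $|t|<1$, which fails when $k=0$.

## References

1. J. C. Guella, V. A. Menegatto, Strictly positive definite kernels on a product of spheres, arXiv:1505.03695; *J. Math. Anal. Appl.* 435 (2016), 286–301. Theorem numbers refer to the arXiv version.
2. D. Chen, V. A. Menegatto, X. Sun, A necessary and sufficient condition for strictly positive definite functions on spheres, *Proc. Amer. Math. Soc.* 131 (2003), 2733–2740.
3. V. S. Barbosa, V. A. Menegatto, Strictly positive definite kernels on two-point compact homogeneous spaces, arXiv:1505.00591.
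4. J. C. Guella, V. A. Menegatto, A. P. Peron, Strictly positive definite kernels on a product of circles, arXiv:1505.01169.
5. J. C. Guella, V. A. Menegatto, A. P. Peron, Strictly positive definite kernels on a product of spheres II, *SIGMA* 12 (2016), 103.
6. V. S. Barbosa, V. A. Menegatto, Strict positive definiteness on a product of compact two-point homogeneous spaces, arXiv:1605.07071.
7. J. Emonds, H. Führ, Strictly positive definite functions on compact abelian groups, arXiv:1002.3017.
8. J. C. Guella, V. A. Menegatto, Strictly positive definite kernels on the torus, *Constr. Approx.* 46 (2017).
9. J. C. Guella, V. A. Menegatto, Unitarily invariant strictly positive definite kernels on spheres, *Positivity* 22 (2018).
10. M. H. Castro, E. Massa, A. P. Peron, Characterization of strict positive definiteness on products of complex spheres, arXiv:1803.06264.
11. M. Allali, T. Przebinda, Strictly positive definite functions on a compact group, *Proc. Amer. Math. Soc.* 129 (2001), 1459–1462.
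12. J. C. Guella, J. Jäger, Strictly positive definite kernels on compact Riemannian manifolds, arXiv:2301.08122.
13. S. Said, N. Da Costa, F. Steinert, C. Mostajeran, Universality of kernels on Riemannian symmetric spaces, arXiv:2608.00010.
14. F. J. Narcowich, Generalized Hermite interpolation and positive definite kernels on a Riemannian manifold, *J. Math. Anal. Appl.* 190 (1995), 165–193.
15. D. L. Ragozin, Zonal measure algebras on isotropy irreducible homogeneous spaces, *J. Funct. Anal.* 17 (1974), 355–376.
16. E. B. Vinberg, Commutative homogeneous spaces and co-isotropic symplectic actions, *Russian Math. Surveys* 56 (2001), 1–60.
17. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
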